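\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tV}{\tilde V}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Jam}{\mathrm{Jam}}

\begin{document}
\title{Deterministic two-way traffic.\\
A short proof and a correction of the Fundamental diagram.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short derivation of the Fundamental diagram and the Phase diagram
of Blank's deterministic lattice model of oppositely charged particles. The
analysis of protoclusters, basins of attraction and life-times is replaced by
a minimum principle which is checked over a single time step. It turns out that
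the velocity formulas for the jammed phase were stated on too large a region.
We prove them at every point of that region where they are true, and give a
counterexample at each of its remaining points.
\end{abstract}

\noindent{\bf Keywords}: driven diffusive system, traffic flow, minimum principle.

\section{Introduction}\label{s:intro}

Lattice gases driven by an external field \cite{KLS} are a standard setting
for the study of transport far from equilibrium. Blank \cite{Bl} proposed a
deterministic system of this kind with two species, which may be viewed as
two-way traffic on a narrow road. A site of $\IZ$ holds a positive particle
($+$), a negative particle ($-$), or a vacancy ($\cdot$). At each time step
positive particles advance by one site to the right and negative ones by one
site to the left, with two exceptions. A particle standing immediately behind
another one of its own sign is \emph{blocked} and does not move. Opposite
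particles in the position ${+}{-}$ or ${+}{\cdot}{-}$ \emph{interact}: they stand
still and exchange places after $\tau$ or $\tau+1$ steps respectively. These
interactions are called \emph{short} and \emph{long}, and $\tau\ge1$ is a fixed
integer. The problem is to describe the long time behavior, in particular the
average velocities $V,\tV$ of positive and negative particles, in terms of
their densities $\rho,\tr$.

Here is an orbit with $\tau=2$ and spatial period 11. The three interactions
visible in the first line begin at $t=0$.
\begin{center}
\begin{minipage}{0.82\textwidth}
\begin{verbatim}
t=0  .+-+.+-+.+-    t=6   ..+-+.+-++-    t=12  -..+-++-.++
t=1  .+-.++-.++-    t=7   ..+-.++-+-+    t=13  +..+-+-+.+-
t=2  .-+.+-+.+-+    t=8   +.-+.+-++-.    t=14  .+.-++-.++-
t=3  .-.++-.++-+    t=9   +.-.++-+-+.    t=15  .+.-+-+.+-+
t=4  .-.+-+.+-++    t=10  +.-.+-++-.+    t=16  ++.-+-.++-.
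t=5  .+.+-.++-+-    t=11  -.+.+-+-+.+    t=17  +-.+-+.+-+.
\end{verbatim}
\end{minipage}
\end{center}
At $t=17$ we see a translate of the initial configuration, and each negative
particle has made seven short interactions and one long one. Thus
$(\rho,\tr)=(5/11,3/11)$ and $\tV=9/17$.

A positive \emph{cluster} is a maximal run of at least two adjacent positive
particles whose leading particle interacts with a negative one, the
\emph{root}. We write $x\in\Free_+^\infty$ if in the orbit of the configuration
$x$ each positive particle is blocked only finitely many times (and hence
blocks its follower only finitely many times). We write $x\in\Jam_+^\infty$ if,
for every large $t$, a positive cluster is present at one of the moments
$t,\dots,t+\tau-1$. The sets $\Free_-^\infty$ and $\Jam_-^\infty$ are defined
symmetrically. The qualitative result is the following.

\begin{theorem}\label{t:phase}
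Let a configuration $x$ have densities $\rho,\tr$.
\begin{itemize}
\item[(a)] If $(\tau+2)\rho<1+(\tau-1)\tr$ then $x\in\Free_+^\infty$.
\item[(b)] If $(\tau+2)\tr<1+(\tau-1)\rho$ then $x\in\Free_-^\infty$.
\end{itemize}
Suppose also that $\tau\ge2$ and that $x$ contains particles of both signs.
\begin{itemize}
\item[(c)] If $(\tau+1)\rho>1+(\tau-1)\tr$ then $x\in\Jam_+^\infty$.
\item[(d)] If $(\tau+1)\tr>1+(\tau-1)\rho$ then $x\in\Jam_-^\infty$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.1]{Bl}, with the jammed phase made precise. In
\cite{Bl} that phase is described by the permanent presence of clusters or of
protoclusters (particles which will form a cluster later), and the two
assumptions preceding (c) are not stated. Neither assumption can be dropped,
and the window of $\tau$ moments cannot be shortened; see Remark~\ref{r:jam}.

For the quantitative result consider the triangle $\rho,\tr\ge0$,
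$\rho+\tr\le1$. As in \cite{Bl}, let $A$, $B$, $C$ be its subsets given by the
inequalities in (a) and (b), in (a) and (d), and in (b) and (c) respectively.
Define two further subsets
\[
 B^*:=\{(\tau+1)\tr\ge1+\tau\rho\},\qquad
 C^*:=\{(\tau+1)\rho\ge1+\tau\tr\}.
\]

\begin{theorem}\label{t:main}
Let a configuration have densities $(\rho,\tr)\in A\cup B^*\cup C^*$. Then the
average velocities of its particles exist and are given by
\[
\begin{array}{lll}
 V=\dfrac{1+(\tau-1)(\rho-\tr)}{1+(\tau-1)(\rho+\tr)},\quad&
 \tV=\dfrac{1+(\tau-1)(\tr-\rho)}{1+(\tau-1)(\rho+\tr)}\quad&\mbox{in }A,\\[3ex]
 V=\dfrac1\tau,&\tV=\dfrac1\tau\Bigl(\dfrac1{\tr}-1\Bigr)&\mbox{in }B^*,\\[3ex]
 V=\dfrac1\tau\Bigl(\dfrac1\rho-1\Bigr),&\tV=\dfrac1\tau&\mbox{in }C^*,
\end{array}
\]
except that for $\tau\ge2$ nothing is claimed about $V$ on the edge
$\{\tr=0,\ \rho<1\}$ of $C^*$, or about $\tV$ on the edge $\{\rho=0,\ \tr<1\}$
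of $B^*$.
\end{theorem}

The main result of \cite{Bl}, Theorem~1.2 there, asserts these formulas on the
whole of $A$, $B$, $C$. \emph{In that form it is false.} The densities of the
orbit shown above lie in $C$, and yet $\tV=9/17\ne1/2$. (The proof in \cite{Bl}
relies on its Lemma~5.3 to produce a cluster of infinite life-time, and this
orbit has none.) The exception on the edges is also necessary, see
Remark~\ref{r:edge}, and the example is part of a general phenomenon.

\begin{theorem}\label{t:sharp}
For each $(\rho,\tr)\in C\setminus C^*$ there is a configuration with these
densities for which
\[
 V=\frac{1/\rho-1-\sigma}{\tau+\sigma}<\frac1\tau\Bigl(\frac1\rho-1\Bigr),\qquad
 \tV=\frac{1+\sigma}{\tau+\sigma},\qquad\mbox{where}\quad
 \sigma:=\frac{1+\tau\tr-(\tau+1)\rho}{2(\rho+\tr)}>0 .
\]
The symmetric statement holds in $B\setminus B^*$.
\end{theorem}

Thus, for every $\tau$, Theorem~\ref{t:main} covers all points of
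$A\cup B\cup C$ at which the statement of \cite{Bl} is true. For the rest of
the triangle no formula is claimed in \cite{Bl}, and the existence of
velocities is left unproved there (see its Section~6).

The arguments of \cite{Bl} extend a technique developed for one species in
\cite{Bl03}. They follow each (proto)cluster through its life and estimate its
basin of attraction from both sides, and they need a separate bound on the
distance between consecutive particles. We use none of these steps. We attach
to each particle a number which can decrease only when the particle is
blocked, and then not below the number of the blocker. Such a number is bounded
from below by its initial values. One choice of it gives the free phase, and
another gives the velocities in the jammed phase.

For one species, reasoning of this type is the familiar min-plus description
of traffic \cite{Ne,LMQ,Da}. Absorbing collision shifts into a coordinate is a
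classical device for hard rods \cite{BDS}. The observation that both kinds of
interaction cost $\tau-1$ units of time is from \cite[Section~4]{Bl}, and our
function $F$ has, up to sign, the weights of the functional $W$ used there. The
main new ingredient is the quantity $g$ in (\ref{e:fg}).

Section~\ref{s:model} fixes the rules and the notation, and
Section~\ref{s:delays} contains the minimum principle. Theorems~\ref{t:main}
and~\ref{t:phase} are proved in Sections~\ref{s:vel} and~\ref{s:phase}.
Section~\ref{s:hyst}, which these proofs do not use, contains the proof of
Theorem~\ref{t:sharp}.

\section{The model}\label{s:model}

Each particle carries an integer \emph{clock} $c\ge0$; its state in the sense
of \cite{Bl} is $\pm(c+1)$. A positive particle and a negative one located
$d\in\{1,2\}$ sites to the right of it, with no particle in between, form an
\emph{interacting pair}. Their clocks are equal and do not exceed $\tau+d-2$.
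All other clocks are zero. A time step consists of the following simultaneous
actions.
\begin{enumerate}
\item An interacting pair with $c<\tau+d-2$ stays in place and its clocks
increase by one. If $c=\tau+d-2$, the two particles exchange places and their
clocks are reset to zero.
\item A particle is blocked, and stays in place, if the next site in its
direction holds a particle of the same sign.
\item Any other particle makes a \emph{free step} of one site in its direction.
\end{enumerate}
Reflection of the lattice combined with the change of all signs preserves these
rules. We refer to this symmetry as \emph{duality}.

We name particles by their initial positions, using $a,a'$ for positive
particles and $b$ for negative ones. Their positions at time $t$ are $p_a(t)$
and $q_b(t)$. The \emph{average velocities} are the limits of $p_a(t)/t$ and
$-q_b(t)/t$. Define counting functions $P,N:\IZ\to\IZ$ by $P(0)=N(0)=0$ and by
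letting $P(s)-P(s-1)$ and $N(s)-N(s-1)$ be the numbers of positive and of
negative particles initially at the site $s$. The configuration has
\emph{densities} $\rho,\tr$ if
\begin{equation}\label{e:dens}
 P(s)=\rho s+o(|s|),\qquad N(s)=\tr s+o(|s|)\qquad\mbox{as } s\to\pm\infty .
\end{equation}
This is equivalent to the definition by nested segments in \cite{Bl}.

Particles of one sign keep their order. Any two particles $a<b$ eventually
exchange. Indeed, until they do, the segment $[p_a(t),q_b(t)]$ contains a
positive particle facing a negative one across vacancies only. These two
exchange in finite time, and they are one of the finitely many pairs that
started in $[a,b]$. Let $T=T(a,b)$ be the first moment at which $a$ is to the
right of $b$. By this moment $a$ and $b$ have made respectively
\begin{equation}\label{e:mn}
 m=N(b)-N(a)\qquad\mbox{and}\qquad n=P(b)-P(a)+1
\end{equation}
exchanges, and $q_b(T)=p_a(T-1)=p_a(T)+O(1)$.

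\section{Dynamics of delays and the minimum principle}\label{s:delays}

Let $c_a(t)$ be the clock of a positive particle $a$, let $m_a(t)$ be the
number of exchanges it has made by time $t$, and put
\[
 N_a(t):=N(a)+m_a(t),\qquad z_a(t):=p_a(t)+c_a(t)+(\tau-1)N_a(t)-t .
\]
Two positive particles with no negative one between them at time $t$ have the
same value of $N_a(t)$.

\begin{lemma}\label{l:z}
If $a$ is not blocked at time $t$ then $z_a(t+1)=z_a(t)$. If it is blocked by
$a'$ then
\begin{equation}\label{e:block}
 z_a(t+1)=z_a(t)-1=z_{a'}(t)-2-c_{a'}(t).
\end{equation}
\end{lemma}
\begin{proof}
A free step adds one to $p_a$, and waiting in an interaction adds one to $c_a$.
An exchange adds $d-(\tau+d-2)+(\tau-1)=1$ to $p_a+c_a+(\tau-1)N_a$. For a
blocked particle this sum does not change, and $p_a=p_{a'}-1$, $c_a=0$,
$N_a=N_{a'}$.
\end{proof}

Hence the \emph{delay} $D_a(t)$, the number of moments before $t$ at which $a$
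is blocked, equals $z_a(0)-z_a(t)$. In other words,
\begin{equation}\label{e:balance}
 p_a(t)-a=t-(\tau-1)m_a(t)-D_a(t)+O(1),
\end{equation}
with an error of at most $\tau$. By duality the same relation holds for the
displacement $b-q_b(t)$ of a negative particle.

Set $\chi_a(t):=1$ if at time $t$ the sites starting from $p_a(t)$ carry a run
of one or more positive particles followed immediately by a negative one, and
$\chi_a(t):=0$ otherwise. Define
\begin{equation}\label{e:fg}
 f_a(t):=z_a(t)-(\tau+2)P(a),\qquad
 g_a(t):=z_a(t)+N_a(t)+\chi_a(t)-(\tau+1)P(a).
\end{equation}
Initially $F(a)\le f_a(0)\le F(a)+\tau$ and $G(a)\le g_a(0)$, where
\[
 F(s):=s+(\tau-1)N(s)-(\tau+2)P(s),\qquad G(s):=s+\tau N(s)-(\tau+1)P(s).
\]

\begin{lemma}[minimum principle]\label{l:min}
Let $\varphi$ be either $f$ or $g$. For all $a$ and $t$ there is a positive
particle $s\ge a$ with $\varphi_a(t)\ge\varphi_s(0)$. Moreover,
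$P(s)\le P(a)+t$, and $s<b$ for each negative particle $b$ which is to the
right of $a$ at time $t$.
\end{lemma}
\begin{proof}
A particle $a'$ blocking $a$ has $P(a')=P(a)+1$ and has the same negative
particles on its right as $a$. So the claim follows by induction on $t$ once
we show that
\[
 \varphi_a(t+1)\ge
 \begin{cases}
  \varphi_a(t)&\mbox{if $a$ is not blocked at time $t$},\\
  \varphi_{a'}(t)&\mbox{if $a$ is blocked by $a'$ at time $t$}.
 \end{cases}
\]
For $f$ this is Lemma~\ref{l:z}, because $c_{a'}\le\tau$.

For $g$ note that $y_a:=N_a+\chi_a$ never decreases. Indeed, once $\chi_a=1$,
the negative particle passes through the run by short interactions, so $\chi_a$
remains equal to 1 until $a$ itself exchanges, and then $N_a$ increases. This
settles the first case. In the second case $y_a(t)=y_{a'}(t)$, and
(\ref{e:block}) gives
\[
 g_a(t+1)-g_{a'}(t)=\bigl(\tau-1-c_{a'}(t)\bigr)+\bigl(y_a(t+1)-y_a(t)\bigr).
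\]
Both terms are nonnegative unless $c_{a'}(t)=\tau$. In that event $a'$ completes
a long interaction, ${+}{+}{\cdot}{-}\;\to\;{+}{-}{\cdot}{+}$, so $\chi_a$ jumps
from 0 to 1 and the sum is zero.
\end{proof}

\begin{corollary}\label{c:delay}
If $(\tau+2)\rho<1+(\tau-1)\tr$ then the total delay $D_a(\infty)$ of each
positive particle is finite, and $D_a(\infty)=o(|a|)$ as $|a|\to\infty$.
\end{corollary}
\begin{proof}
Put $\kappa:=1+(\tau-1)\tr-(\tau+2)\rho>0$. By (\ref{e:dens}), for each
$\delta\in(0,\kappa)$ there is $K$ such that $|F(s)-\kappa s|\le\delta|s|+K$
for all $s$. Lemma~\ref{l:min} now gives
\[
 D_a(t)=f_a(0)-f_a(t)\le\tau+\sup_{s\ge a}\bigl(F(a)-F(s)\bigr)
 \le\tau+2\delta|a|+2K.\qedhere
\]
\end{proof}

\section{Average velocities. Proof of Theorem~\ref{t:main}}\label{s:vel}

By duality it suffices to find $V$ in $A$ and both velocities in $C^*$. In each
case we compute the meeting time $T=T(a,b)$ of two distant particles.

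\medskip\noindent{\bf Region $A$.}
Fix $a$ and let $b\to\infty$. Add the relations (\ref{e:balance}) for $a$ and
for $b$ at time $T$. The displacements add up to $b-a+O(1)$, and the delays are
$o(b)$ by Corollary~\ref{c:delay} and its dual. Hence
$b=2T-(\tau-1)(m+n)+o(b)$, and by (\ref{e:dens}) and (\ref{e:mn})
\[
 T(a,b)=\lambda b+o(b),\qquad 2\lambda:=1+(\tau-1)(\rho+\tr).
\]
Therefore $m_a(t)=\#\{b>a:\ T(a,b)\le t\}=\tr t/\lambda+o(t)$. (If there are only
finitely many $b>a$, then $\tr=0$ and this is trivial.) Substituting into
(\ref{e:balance}) we obtain $p_a(t)/t\to1-(\tau-1)\tr/\lambda$, which is the
required value of $V$.

\medskip\noindent{\bf Region $C^*$.}
Write $q:=q_b(T)$ and $\ell:=|a|+|b|$. At time $T-1$ the particle $a$ is at the
site $q$, still to the left of $b$, and $N_a=N(b)-1$. By Lemma~\ref{l:min},
\[
 q+\tau N(b)-T-(\tau+1)P(a)+O(1)=g_a(T-1)\ge\min_{a\le s\le b}G(s)\ge G(b)-o(\ell).
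\]
The last inequality holds because the asymptotic slope $1+\tau\tr-(\tau+1)\rho$
of $G$ is nonpositive. Inserting the definition of $G(b)$ we get
\[
 T+(b-q)\le(\tau+1)n+o(\ell).
\]
On the other hand, the $n$ exchanges of $b$ are at least $\tau$ time steps
apart, and each of them moves $b$ by at least one site. Thus $T\ge\tau(n-1)$
and $b-q\ge n$, and both bounds must be attained up to $o(\ell)$:
\begin{equation}\label{e:meet}
 T=\tau\rho\,(b-a)+o(\ell),\qquad b-q=\rho\,(b-a)+o(\ell).
\end{equation}
Fixing $b$ and letting $a\to-\infty$ gives $-q_b(T)/T\to1/\tau$. If $\tr>0$,
fixing $a$ and letting $b\to\infty$ gives $p_a(T)/T\to(1-\rho)/(\tau\rho)$. In
both cases the varying particle runs through a set of positive density, so by
(\ref{e:meet}) the ratio of consecutive meeting times tends to 1. Since
positions are monotone in time, the limits hold along all $t\to\infty$.

\medskip\noindent{\bf Degenerate cases.}
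It remains to find $V$ in $C^*$ when $\tr=0$ and either $\rho=1$ or $\tau=1$.
Let $a_t=t/\rho+o(t)$ be the $t$-th positive particle ahead of $a$. After each
step a positive particle is strictly to the left of the previous position of
the next one, so $p_a(t)\le a_t-t=(1/\rho-1)t+o(t)$. For $\rho=1$ this gives
$V=0$. For $\tau=1$ note that $N_a(t)\le N(a+4t)=o(t)$, so Lemma~\ref{l:min}
yields the opposite bound
\[
 p_a(t)=t+g_a(t)+o(t)\ge t+\min_{a\le s\le a_t}G(s)+o(t)=(1/\rho-1)t+o(t).
\]
Theorem~\ref{t:main} is proved.\qed

\begin{remark}\label{r:edge}
Let $\tau\ge2$, $\tr=0$ and $1/(\tau+1)<\rho<1$. Take a configuration with no
negative particles in which either no two particles or no two vacancies are
adjacent. It is translated by one site at each step, and
$V=\min\{1,1/\rho-1\}>(1/\rho-1)/\tau$. So the formula for $V$ fails at every
point of $C$ on the excluded edge. The formula $\tV=1/\tau$, which describes
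the active tracer of \cite[Section~7]{Bl}, has been proved there as well.
\end{remark}

\section{Proof of Theorem~\ref{t:phase}}\label{s:phase}

Claims (a) and (b) are contained in Corollary~\ref{c:delay} and its dual. By
duality it remains to prove (c). Fix a negative particle $b$ and a number
$\theta$ with
\[
 \max\bigl\{2,\ (1+(\tau-1)\tr)/\rho\bigr\}<\theta<\tau+1 .
\]
Put $h_a(t):=z_a(t)-\theta P(a)+K$. By (\ref{e:dens}), $h_a(0)\to+\infty$ as
$a\to-\infty$, so we may choose $K$ such that $h_a(0)\ge0$ for all $a<b$. Call
$a$ \emph{late} at time $t$ if it is then to the left of $b$ and $h_a(t)<0$. A
late particle remains late until it passes $b$. We shall find the required
cluster at the leftmost late particle.

\smallskip
\emph{Step 1. For all large $t$ there is a leftmost late particle.}
Since $h_a(t)\ge h_a(0)-t$, only finitely many particles are late at time $t$.
Let $b$ have made $n\le t/\tau+1$ exchanges by this time. The nearest positive
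particle $a$ on its left has $P(a)=P(b)-n$, $p_a(t)\le b-n$ and
$N_a(t)\le N(b)$. Hence $h_a(t)\le(\theta-1)n-t+O(1)$, which is negative for
large $t$.

\smallskip
\emph{Step 2. A particle becomes late only by being blocked in a cluster.}
Call a maximal run of at least two adjacent positive particles \emph{open} if
it is not a cluster. We show by induction on $t$ that a particle blocked in an
open run at time $t$ is not late at time $t+1$. We may assume that the run is
to the left of $b$. Let $a'$ be its leader.

If $t>0$, then $a'$ did not move in the previous step, because a particle that
has just moved has no positive particle immediately behind it. It was not
interacting either, or it would still be. So it was blocked, and its blocker
has left by a free step, since an exchange would have put a negative particle
next to $a'$. Thus $a'$ was blocked in an open run at time $t-1$, and
$h_{a'}(t)\ge0$ by induction. For $t=0$ this inequality holds by the choice of
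$K$. For the particle $a$ standing $r\ge1$ sites behind $a'$ in the run we get
$h_a(t+1)=h_{a'}(t)+(\theta-1)r-1\ge0$, as claimed.

\smallskip
\emph{Step 3. If a late particle $a$ has just exchanged, then the nearest
positive particle $a^-$ on its left is late too.}
Let $k\ge1$ negative particles lie between them. Then
\[
 z_a-z_{a^-}\ge(k+1)+(\tau-1)k-c_{a^-}=\tau k+1-c_{a^-}\ge\tau+1 .
\]
Here we used that $c_{a^-}\le\tau$, and that $c_{a^-}=0$ if $k=1$, because the
only possible partner of $a^-$ has just had its clock reset. Hence
$h_{a^-}\le h_a-(\tau+1)+\theta<0$.

\smallskip
Now let $t$ be large and let $a$ be the leftmost late particle at time
$t+\tau$. By Step~2 it became late by being blocked in a cluster at some moment
$u<t+\tau$. It stays blocked in a cluster at all moments $u,\dots,v$, where
$v+1$ is the moment at which the root arrives next to it, and it completes its
exchange with the root at time $v+1+\tau$. By Step~3 and the choice of $a$ this
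time exceeds $t+\tau$, that is, $v\ge t$. So the intervals $[u,v]$ and
$[t,t+\tau-1]$ intersect.\qed

\begin{remark}\label{r:jam}
For $\tau\ge2$, repeat periodically the word consisting of a positive particle,
$\tau-1$ vacancies and the pair ${+}{-}$, with zero clocks. This configuration
satisfies the inequality in (c) and is translated by one site every $\tau$
steps. It contains clusters only at the moments $t\equiv-1\pmod\tau$, so the
window of $\tau$ moments is optimal. For $\tau=1$ the periodic word
${+}{+}{\cdot}{+}{-}$ satisfies the same inequality, is translated by one site
at each step, and never contains a cluster. Finally, without negative particles
there are no roots and hence no positive clusters.
\end{remark}

\section{Hysteresis in the jammed region}\label{s:hyst}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We write down an orbit in which negative particles interact all the time and a
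fraction $\sigma$ of their interactions is long. In $C\setminus C^*$ we have
$\rho,\tr>0$, $0<\sigma<1/2$, and
\[
 \gamma:=\frac{1+(\tau-1)\rho-(\tau+2)\tr}{2\tr}>0 .
\]
In this proof positive particles are numbered by $i\in\IZ$ from right to left,
and negative ones by $j\in\IZ$ from left to right. With $k:=i-j$ put
\[
 S(i,j):=\tau k+\lfloor\sigma k\rfloor+(2\tau+1)j+\lfloor\gamma j\rfloor,\qquad
 Q(i,j):=-k-\lfloor\sigma k\rfloor+\lfloor\gamma j\rfloor .
\]
Let $e_k:=\lfloor\sigma(k+1)\rfloor-\lfloor\sigma k\rfloor$,
$w_k:=1-e_{k-1}-e_k$ and
$\ell_j:=\lfloor\gamma(j+1)\rfloor-\lfloor\gamma j\rfloor\ge0$. Since
$\sigma<1/2$, both $e_k$ and $w_k$ belong to $\{0,1\}$. We have
\begin{align*}
 S(i+1,j)&=S(i,j)+\tau+e_k, & Q(i+1,j)&=Q(i,j)-1-e_k,\\
 S(i,j+1)&=S(i+1,j)+\ell_j+w_k, & Q(i+1,j+1)&=Q(i,j)+\ell_j .
\end{align*}
Prescribe the following motion. For $S(i,j)\le t<S(i+1,j)$ the particle $i$
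stands at $Q(i+1,j)$ and the particle $j$ at $Q(i,j)$, both with the clock
$t-S(i,j)$. At time $S(i+1,j)$ they have exchanged places. Then $i$ makes
$\ell_j$ unit steps to the right and waits for $w_k$ time steps. By the four
identities these pieces fit together, and each interaction has the duration
required by its length.

To see that the rules of Section~\ref{s:model} are obeyed, list the particles
at time $t$, keeping the order within each sign and placing $i$ before $j$ if
and only if $t<S(i+1,j)$. This is consistent because $S$ increases in both
arguments. We compare each particle with its successor in the list.
\begin{itemize}
\item Let $S(i,j)\le t<S(i+1,j)$. The successor of $i$ is $j$, at the distance
$1+e_k$. The successor of $j$ is $i-1$, whose position is at least
$Q(i-1,j)>Q(i,j)$.
\item Let $S(i+1,j)\le t<S(i,j+1)$. The successor of $i$ is $i-1$. That particle
began the same $\ell_j$ steps at least one time unit earlier and $1+e_{k-1}$
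sites further to the right, and after them it stays in place until time
$S(i,j+1)$. So it is at least two sites ahead whenever $i$ is to make a step.
If $i$ is to wait, then $e_{k-1}=0$ and it is exactly one site ahead.
\end{itemize}
Thus positions increase along the list, all prescribed unit steps are free
steps, and a particle waiting between two interactions is blocked. The motion
is therefore an orbit of the model.

The definitions of $\sigma$ and $\gamma$ give
$(\tau+1+\gamma-\sigma)\tr=(\tau+\sigma)\rho$ and
$(1+\gamma+\sigma)\tr=1-(1+\sigma)\rho$. With $V,\tV$ as in the statement of the
theorem, it follows that
\[
 Q(i,j)=-i/\rho+V\,S(i,j)+O(1)=j/\tr-\tV S(i,j)+O(1)
\]
uniformly in $i,j$. So the particles stay within a bounded distance of the
lines $-i/\rho+Vt$ and $j/\tr-\tV t$, which gives both the densities and the
velocities.
\end{proof}

The orbit in the Introduction corresponds to $\tau=2$, $\sigma=1/8$,
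$\gamma=2/3$.

\begin{remark}
In $C\setminus C^*$ the velocities may even fail to exist. For $\tau=2$ and zero
clocks, the periodic words \verb".+-+.+-+.+-" and \verb"+.+-+..+-+-" have the
same densities, while $\tV=9/17$ for the first and $\tV=1/2$ for the second.
Put $L_r:=11^{3^r}$ for $r\ge0$. Fill the segment $(-L_{r+1},-L_r]$ with copies
of the first word for even $r$, and the rest of the lattice with copies of the
second. The motion of a negative particle up to time $t$ depends only on the
initial state of $O(t)$ sites on its left. Hence at time $t_r:=L_r^2$ the
displacement of the particle $-L_r$ is $9t_r/17+O(1)$ or $t_r/2+O(1)$,
according to the parity of $r$. The negative particle $0$ never overtakes it,
has made at most $L_r$ more exchanges, and has finite total delay by
Theorem~\ref{t:phase}(b). By (\ref{e:balance}) the two displacements differ by
$O(L_r)$, so $q_0(t)/t$ has no limit.
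\end{remark}

\begin{thebibliography}{9}
\bibitem{Bl} M.~Blank, \emph{Travelling with/against the flow. Deterministic
diffusive driven systems}, arXiv:0810.2205 (2008). Numbers of statements and
sections refer to this version.
\bibitem{Bl03} M.~Blank, \emph{Ergodic properties of a simple deterministic
traffic flow model re(al)visited}, arXiv:math/0206194 (2002).
\bibitem{BDS} C.~Boldrighini, R.~L.~Dobrushin, Yu.~M.~Sukhov,
\emph{One-dimensional hard rod caricature of hydrodynamics}, J. Stat. Phys.
{\bf 31} (1983), 577--616.
\bibitem{Da} C.~F.~Daganzo, \emph{In traffic flow, cellular automata $=$
kinematic waves}, Transportation Res. B {\bf 40} (2006), 396--403.
\bibitem{KLS} S.~Katz, J.~L.~Lebowitz, H.~Spohn, \emph{Nonequilibrium steady
states of stochastic lattice gas models of fast ionic conductors}, J. Stat.
Phys. {\bf 34} (1984), 497--537.
\bibitem{LMQ} P.~A.~Lotito, E.~M.~Mancinelli, J.-P.~Quadrat, \emph{A min-plus
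derivation of the fundamental car-traffic law}, IEEE Trans. Automat. Control
{\bf 50} (2005), 699--705.
\bibitem{Ne} G.~F.~Newell, \emph{A simplified car-following theory: a lower
order model}, Transportation Res. B {\bf 36} (2002), 195--205.
\end{thebibliography}

\end{document}
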